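# When does learning settle in a changing world?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker pays a fixed and a variable cost each time they learn about a Markov state. Barilla (2025) shows that, with two states, optimal learning eventually stops or repeats a simple cycle. I determine how far this extends to any finite number of states. Starting from the invariant distribution, it holds for all problems if and only if the state follows a renewal chain. For those chains it holds from every prior when payoffs are generic. For an arbitrary chain, an open and dense set of problems leads learning to stop or to cycle over finitely many beliefs. Genericity cannot be dropped: every chain with three or more states admits problems with Shannon costs, robust to smooth perturbations, in which learning neither stops nor cycles. With two states, the time needed to reach the cycle obeys an exact identity.

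## 1. Introduction

People who follow a changing situation tend to develop routines. They check at predictable moments and come away with one of a few familiar assessments. Barilla (2025) gives this behavior a foundation. When the state is binary, a decision maker (DM) who chooses both the timing and the content of information eventually stops learning or moves between two fixed posterior beliefs.

Few environments have only two states. An investor may need to tell a boom from a mild slowdown, and both from a crisis. A coarse report on whether times are good leaves part of their previous view intact, such as the relative odds of the two bad regimes. This residue is carried into the next update, so the investor may never hold the same view twice. Barilla (2025, Section 7) notes that more states may produce "super-cycles" across several experiments, and suggests that simple cycles survive when transitions are uniform. This paper settles which Markov chains preserve the conclusion of the binary theorem, and in which sense.

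The first result covers every irreducible chain (Theorem 1). For an open and dense set of problems, finitely many posteriors suffice from the third update on. Learning then stops or enters a super-cycle.

Second, I study renewal chains, in which shocks arrive at a constant rate and redraw the state from a fixed distribution (Theorem 2). Every binary chain is of this kind. From the invariant distribution, learning stops or follows a simple cycle in every problem. From other priors, this happens in finite time for generic continuous payoffs and asymptotically for generic smooth payoffs.

Third, I show that these qualifications are needed (Theorem 3). Every chain with at least three states admits a problem in which optimal learning visits infinitely many posteriors. Unless the chain is a renewal chain, the posteriors do not even approach a finite set. The examples survive smooth perturbations of payoffs, and two actions suffice when the chain is reversible.

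Together these results classify Markov chains by the routines they generate (Corollary 1). I also sharpen the binary theorem itself, by computing an exponential moment of the time at which the cycle is reached (Proposition 1).

### Related Literature

The model, its recursive decomposition and the binary convergence theorem are due to Barilla (2025, Theorems 1–3). That paper observes that the recursive analysis extends to more states and refers to a working-paper appendix, which I have not consulted. I prove the recursive facts I need, without claiming them as new. Steiner, Stewart and Matějka (2017), Miao and Xing (2024) and Davies (2026) study flexible learning about a changing state at exogenous dates.

Renewal chains are known to be special in dynamic persuasion without fixed costs. Renault, Solan and Vieille (2017) show, for such chains and a receiver with two actions, that a greedy policy is optimal after an almost surely finite time. Lehrer and Shaiderman (2021) study absorbing sets of beliefs and characterize these chains through the value of a patient sender. These are the closest precedents for Theorem 2 and Corollary 1, which concern the long-run path of beliefs under general payoffs and endogenous timing. Ely (2017) and Ashkenazi-Golan et al. (2023) solve two-state persuasion problems.

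Blackwell (1957) showed that beliefs about a hidden Markov state can have a singular long-run distribution when signals are exogenous. In Theorem 3 the signals are chosen optimally. Its proof builds payoffs around a prescribed policy, following an idea of Boldrin and Montrucchio (1986). Theorem 1 resembles the generic periodicity theorem of Contreras (2016) in ergodic optimization, but does not use it.

## 2. Model

**States and beliefs.** The state takes $N\ge2$ values and follows an irreducible Markov chain with rate matrix $\Lambda$ and invariant distribution $\pi$. Beliefs are row vectors in the simplex $\Delta$, whose relative interior is $\Delta^\circ$. Without information, a belief $p$ drifts to
$$p_t:=pe^{t\Lambda},\qquad p_\infty:=\pi .$$
The chain is a **renewal chain** if $\Lambda_{ij}=\lambda\pi_j$ for some $\lambda>0$ and all $i\ne j$. Equivalently, $p_t=\pi+e^{-\lambda t}(p-\pi)$.

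**Policies.** Let $\mathcal B(p)$ be the set of distributions over $\Delta$ with mean $p$, called experiments. Set $\tau_0=0$ and let $Q_0$ be the prior. At stage $n\ge1$ the DM chooses a waiting time $s_n\in[0,\infty]$ as a measurable function of the past, and sets $\tau_n=\tau_{n-1}+s_n$. If $s_n=\infty$, learning stops. Otherwise the belief has drifted to $R_n=(Q_{n-1})_{s_n}$, the DM chooses $F_n\in\mathcal B(R_n)$, and the posterior $Q_n$ is drawn from $F_n$. The resulting belief process is $(P_t)$.

**Payoffs.** Fix a discount rate $r>0$ and a fixed cost $\kappa>0$. A **problem** is a pair $(u,c)$ of continuous real functions on $\Delta$, with $c$ convex. The DM maximizes
$$\mathbb E\Big[\int_0^\infty e^{-rt}u(P_t)\,dt-\sum_{n\ge1}e^{-r\tau_n}\big(c(Q_n)-c(R_n)+\kappa\big)\Big].$$
The payoff $u$ is convex when it comes from the DM's own choice of action. As in Barilla (2025), I also allow non-convex $u$, which arises in persuasion. Problems are compared in the uniform norm unless another norm is named.

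A cost is **steep** if it is $C^1$ on $\Delta^\circ$ and its slope toward $\pi$ is $-\infty$ at every boundary point. **Shannon costs** $c(p)=M\sum_ip_i\log p_i$, with $M>0$, are steep. Steep costs are dense, since one can smooth any cost and add a small Shannon cost.

## 3. Characterization of optimal policies

**Recursive equation.** The net payoff from waiting for a time $t\in[0,\infty]$ is
$$G(p,t):=\int_0^te^{-rs}u(p_s)\,ds+e^{-rt}c(p_t)-c(p).$$
Write $\operatorname{Cav}$ for the concave envelope and consider the equation
$$w=\Phi w,\qquad \Phi f(p):=\max_{t\in[0,\infty]}\big\{G(p,t)+e^{-rt}\big(\operatorname{Cav}f(p_t)-\kappa\big)\big\}.\tag{$\star$}$$

Given a solution, let $W:=\operatorname{Cav}w$ and let $\mathcal T(p)$ be the set of maximizers in $(\star)$. An experiment $F\in\mathcal B(p)$ is **optimal** if $\int w\,dF=W(p)$.

**Lemma 1.** *Equation $(\star)$ has a unique continuous solution $w$. It depends continuously on $(u,c)$, and $\Phi^nf\to w$ uniformly for every continuous $f$. The value of the problem is $w+c$. A policy is optimal if and only if, almost surely, $s_n\in\mathcal T(Q_{n-1})$ and $F_n$ is optimal at every stage.*

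**Geometry.** The residual value of information is $\Gamma:=W-w\in[0,\kappa]$. Optimal experiments are supported in $Z:=\{\Gamma=0\}$. The **thresholds** of $q\in Z$ are the beliefs $q_t$ with $t\in\mathcal T(q)$.

A **tangent** at $p\in\Delta^\circ$ is an affine function $\ell\ge W$ with $\ell(p)=W(p)$. Its **contact set** is $C_\ell:=\{w=\ell\}\subset Z$. An experiment at $p$ is optimal exactly when it is supported in $C_\ell$. Call $p$ **full** if every optimal experiment at $p$ has at least $N$ possible posteriors.

**Verification.** For a continuous concave function $H$, define
$$E_H(p,t):=H(p)-G(p,t)-e^{-rt}\big(H(p_t)-\kappa\big).$$

**Lemma 2.** *Suppose $E_H\ge0$. Then $W\le H$, and $E_H(q,t)=0$ whenever $w(q)=H(q)$ and $t\in\mathcal T(q)$.*

*Suppose also that every $q$ in a set $S$ admits a time $t$ and an experiment $F\in\mathcal B(q_t)$ supported in $S$ such that $E_H(q,t)=0$ and $\int H\,dF=H(q_t)$. Then $w=H$ on $S$.*

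Finally, let $\mathcal L\phi(p):=\frac{d}{dt}\phi(p_t)|_{t=0}$. If $\phi$ and $\mathcal L\phi$ are continuous, then
$$(u,c)\quad\text{and}\quad(u+r\phi-\mathcal L\phi,\;c+\phi)\quad\text{have the same }G.\tag{1}$$
This is the integration by parts behind Barilla's virtual flow payoff.

## 4. Dynamics of information acquisition

**Definition 1.** A **super-cycle** consists of a finite set $S$ of target beliefs and, for each $q\in S$, a waiting time $t_q\in(0,\infty)$ and an experiment $F_q\in\mathcal B(q_{t_q})$ supported in $S$. The induced Markov chain on $S$ must be irreducible. It is a **simple cycle** if $S$ is affinely independent and every $F_q$ has support $S$.

A simple cycle has at most $N$ targets. For $N=2$, an optimal simple cycle is a non-degenerate belief cycle in the sense of Barilla (2025).

**Definition 2.** A problem **settles from $p$** if, under some optimal policy from the prior $p$, learning almost surely stops or follows a super-cycle from some update on. It **settles simply** if that cycle is simple. When no prior is named, the property is required from every prior.

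### 4.1 Convergence to super-cycles

A full belief lies inside a simplex on which one set of posteriors remains optimal. An update there erases small differences in the DM's previous view. If all relevant thresholds are full, compactness leaves only finitely many posteriors. The work lies in showing that a small perturbation makes all of them full at once.

**Theorem 1.** *For every chain there is an open set of problems, called regular, with the following properties.*

1. *Every regular problem settles. More precisely, there is a finite set $S$ such that, from every prior, some optimal policy has $Q_n\in S$ at every update $n\ge3$.*
2. *For every steep $c$, the payoffs $u$ for which $(u,c)$ is regular are dense in $C(\Delta)$. In particular, regular problems are dense.*
3. *If $u$ is convex and $c$ is a Shannon cost, then $(u,c)$ is a limit of regular problems $(u',c')$ with $u'$ convex.*

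The proof is in Appendix B.

### 4.2 Convergence to simple cycles

Under a renewal chain, drift contracts beliefs toward $\pi$ along straight lines. It therefore shrinks the gap between $W$ and its tangent at $\pi$, while optimal experiments preserve that gap in expectation.

Say that learning **converges to** a simple cycle if the posteriors approach $S$ and, along every subsequence with $Q_n\to q$, we have $s_{n+1}\to t_q$ and $F_{n+1}\to F_q$ weakly.

**Theorem 2.** *Suppose the state follows a renewal chain.*

1. *Every problem settles simply from $\pi$.*
2. *In every problem, let $\ell$ be a tangent at $\pi$ and let $D:=\ell-W$. Every optimal policy from every prior $p$ satisfies*
$$\mathbb P\Big(\sup_{t\ge0}e^{\lambda t}D(P_t)\ge x\Big)\le\frac{D(p)}{x}\qquad\text{for all }x>0.$$
3. *For every steep $c$, there is an open dense set of $u\in C(\Delta)$ for which the problem settles simply. Its convex members are dense among convex payoffs.*
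4. *For every steep $c$ and $k\ge1$, there is a residual set of $u\in C^k(\Delta)$ for which every optimal policy almost surely stops learning or converges to a simple cycle. The cycle does not depend on the policy or on the prior.*

The perturbation behind part 3 has a direct interpretation. It offers the DM finitely many small side bets, each fair under $\pi$. The proof is in Appendix C.

### 4.3 Learning that never settles

Suppose the DM finds it optimal to learn along a single direction. Each update resets one coordinate of the belief and leaves the remaining coordinates $z$ untouched. In the construction below these coordinates evolve from one update to the next according to
$$z\longmapsto Lz\pm d,$$
where the sign is the latest signal and $L$ is an invertible contraction.

For a renewal chain $d=0$, so $z$ tends to zero without ever reaching it. For every other chain one can arrange $d\ne0$. Then $z$ accumulates on the set of sums $\sum_j\pm L^jd$, which is a Cantor set when $N=3$.

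**Theorem 3.** *Fix any chain with $N\ge3$, and any $r$ and $\kappa$. There are a Shannon cost $c$, a smooth strongly convex $u$ and a non-empty open set of priors such that the following statements hold almost surely, under every optimal policy from those priors.*

1. *For every $u'$ close to $u$ in $C^2$, learning in $(u',c)$ never stops and visits infinitely many distinct posteriors.*
2. *If the chain is not a renewal chain, the set of priors contains $\pi$ and the posteriors in part 1 have infinitely many limit points.*
3. *If the chain is not a renewal chain, then for each $k$ there is a uniform neighborhood of $(u,c)$ in which learning never stops and posteriors have more than $k$ limit points.*

*If the chain is reversible, one may instead take $c$ smooth and $u$ induced by two actions. Parts 1 and 2 then hold for all nearby payoff matrices.*

The proof is in Appendix D.

### 4.4 Two states and the classification

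When $N=2$, identify beliefs with $[0,1]$. Consider the policy selected in Barilla (2025). It uses the earliest optimal waiting time and splits each threshold between the nearest points of $Z$ on either side.

**Proposition 1.** *Let $N=2$. If $\pi\in Z$, learning stops almost surely. Otherwise, let $q^0<\pi<q^1$ be the nearest points of $Z$ and let $T$ be the entry time into $[q^0,q^1]$. After $T$, learning stops or follows a simple cycle with targets $q^0,q^1$. From a prior $p<q^0$,*
$$\mathbb E\big[e^{\lambda T}\big]=\frac{\pi-p}{\pi-q^0},$$
*and symmetrically from $p>q^1$.*

The right side equals $e^{\lambda t^*}$, where $t^*$ is the time drift alone needs to reach $q^0$. Hence $\mathbb E[T]\le t^*$ and $\mathbb P(T\ge t^*+s)\le e^{-\lambda s}$. Whatever the payoffs and costs, learning in the short run never delays the cycle on average.

**Corollary 1.** *Fix the chain, $r$ and $\kappa$.*

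*(a) Every problem settles if and only if $N=2$.*

*(b) The following are equivalent:*

- *the chain is a renewal chain;*
- *every problem settles from $\pi$;*
- *the problems that settle simply are dense;*
- *for some $k$, the problems that settle into super-cycles with at most $k$ targets are dense;*
- *for every Shannon cost and a residual set of $u\in C^2(\Delta)$, optimal learning almost surely stops or converges to a simple cycle.*

*(c) The problems that settle always contain an open dense set.*

Part (a) combines Proposition 1 with Theorem 3. In (b), the first statement implies the others by Theorem 2, and its failure refutes them by Theorem 3. Part (c) is Theorem 1.

## 5. Discussion

**Two notions of genericity.** Theorems 1 and 3 are compatible because they use different norms. A uniformly small perturbation can make tiny distinctions worth learning, and learning them erases the residue of past beliefs. In the examples of Theorem 3, no $C^2$-small perturbation can do so. Outside renewal chains, moreover, the super-cycles that approximate those examples must have more and more targets.

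**What remains open.** The positive results in Theorem 2 apply within convex payoffs, and all counterexamples use convex payoffs. Theorem 1 is less complete: part 2 may perturb a convex payoff into a non-convex one, and part 3 perturbs the cost. I do not know whether, for a fixed Shannon cost and an arbitrary chain, the convex payoffs that settle are dense among convex payoffs.

**Unbounded costs.** I have assumed that $c$ is finite on the boundary, which excludes log-likelihood-ratio costs. The identity in Proposition 1 uses only the form of the policy, so it also holds under the assumptions of Barilla (2025).

# Appendix

## A. Preliminaries

Let $V:=\{x\in\mathbb R^N:\sum_ix_i=0\}$, with inner product $\langle x,y\rangle:=\sum_ix_iy_i/\pi_i$, and write $x_t:=xe^{t\Lambda}$. By irreducibility,
$$\langle x,x\Lambda\rangle=-\tfrac12\sum_{i\ne j}\pi_i\Lambda_{ij}\Big(\frac{x_i}{\pi_i}-\frac{x_j}{\pi_j}\Big)^2<0\qquad\text{for }x\in V\setminus\{0\}.\tag{2}$$
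Hence $\|x_t\|\le e^{-\gamma t}\|x\|$ for some $\gamma>0$. For finite $t>0$ the drift is injective and maps $\Delta$ into $\Delta^\circ$.

I use two standard facts about a continuous function $f$ on a simplex. First, $\operatorname{Cav}f$ is continuous. Second, $\operatorname{Cav}f(p)=\max_{F\in\mathcal B(p)}\int f\,dF$, and some maximizer has affinely independent support.

The proofs also use auxiliary problems in which $c$ is continuous but not convex. For these, all objects are defined through $(\star)$. Convexity of $c$ is used only to interpret $(\star)$ in terms of policies.

### A.1 Proofs of Lemmas 1 and 2

**Fixed point.** The argument is that of Hanouzet and Joly (1978). The operator $\Phi$ is monotone, convex and nonexpansive on $C(\Delta)$. Since $G$ is continuous on $\Delta\times[0,\infty]$ and $G(\cdot,0)=0$, every large constant $\overline m$ satisfies $\Phi\overline m\le\overline m-\kappa/2$. Every sufficiently negative constant $\underline m$ satisfies $\Phi f\ge G(\cdot,\infty)\ge\underline m$ for all $f$. The same constants can be used for all nearby problems.

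Put $\vartheta:=1-\kappa/(2(\overline m-\underline m))\in(0,1)$, and let $f,f'$ take values in $[\underline m,\overline m]$. If $f\le(1-a)f'+a\overline m$ with $a\in[0,1]$, then
$$\Phi f\le(1-a)\Phi f'+a(\overline m-\kappa/2)\le(1-a\vartheta)\Phi f'+a\vartheta\,\overline m .$$
Starting from $a=1$ gives $\|\Phi^nf-\Phi^nf'\|_\infty\le\vartheta^n(\overline m-\underline m)$. This yields existence, uniqueness and convergence, locally uniformly in the problem. Each iterate is continuous in $(u,c)$, so $w$ is too.

**Optimality.** A policy with $\mathbb E\sum_ne^{-r\tau_n}=\infty$ has payoff $-\infty$. For any other policy, telescoping shows that $w(p)+c(p)$ exceeds its payoff by
$$\mathbb E\sum_{n\ge1}\Big\{e^{-r\tau_{n-1}}\big[w(Q_{n-1})-G(Q_{n-1},s_n)-e^{-rs_n}(W(R_n)-\kappa)\big]+e^{-r\tau_n}\Big[W(R_n)-\int w\,dF_n\Big]\Big\}.$$
Both brackets are nonnegative, and they vanish exactly under the stated conditions. Policies meeting those conditions exist: with finitely supported experiments there are only countably many histories, so measurability is automatic. By (F1) below they have $s_n>t_0$ for $n\ge2$, so their costs are summable. ∎

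**Proof of Lemma 2.** The hypothesis says that $\Phi H\le H$. Iterating gives $w\le H$, hence $W\le H$. For $t\in\mathcal T(q)$ it follows that $w(q)\le H(q)-E_H(q,t)$, which proves the first part.

Since $E_H(\cdot,0)=\kappa$, all zeros of $E_H$ have $t\ge t_1$ for some $t_1>0$. Let $\delta:=\sup_S(H-w)$. For $q\in S$, with $t$ and $F$ as in the statement,
$$H(q)-w(q)\le e^{-rt}(H-W)(q_t)\le e^{-rt}\int(H-w)\,dF\le e^{-rt_1}\delta .$$
Thus $\delta=0$. ∎

### A.2 Consequences of the recursive equation

**(F1) Waiting times.** The identity $G(p,s+t)=G(p,s)+e^{-rs}G(p_s,t)$ and $(\star)$ imply
$$\Omega(p,t):=w(p)-G(p,t)-e^{-rt}w(p_t)\ge0.$$
Moreover
$$E_W(p,t)=\Gamma(p)+\Omega(p,t)+e^{-rt}\big(\kappa-\Gamma(p_t)\big),\qquad \Gamma(p)=\min_tE_W(p,t).\tag{3}$$
So $t\in\mathcal T(p)$ if and only if the last two terms of the sum vanish. In particular, $\Gamma(p_t)=\kappa$ for finite $t\in\mathcal T(p)$.

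Choose $t_0>0$ such that $|\Gamma(p_t)-\Gamma(p)|<\kappa/2$ for all $p$ and all $t\le t_0$. Let $X:=\{p_{t_0}:p\in\Delta\}$, a compact convex subset of $\Delta^\circ$. If $\Gamma(q)\le\kappa/2$ and $t\in\mathcal T(q)$, then $t>t_0$ and $q_t\in\operatorname{int}X$. The same $t_0$ works for all nearby problems.

**(F2) Limits.** By Lemma 1, the following relations are preserved when problems, beliefs, times, experiments and affine functions converge: $q\in Z$; $t\in\mathcal T(q)$; $F$ is optimal at $p$; $\ell$ is a tangent at $p$; $q\in C_\ell$. Tangents at points of a compact subset of $\Delta^\circ$ are bounded, locally uniformly in the problem. Convergent subsequences can therefore always be extracted.

**(F3) Stopping.** Equation $(\star)$ gives $w(\pi)=\max\{W(\pi)-\kappa,\,G(\pi,\infty)\}$. If $\infty\in\mathcal T(p)$ for some $p$, then $\Omega\ge0$ forces $w(p_t)=G(p_t,\infty)$ for all $t$. Hence $w(\pi)=G(\pi,\infty)$.

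**Lemma A.1.** *Let $A\subset\Delta^\circ$ be compact. Suppose that, for every tangent $\ell$ at a point of $A$, every $q\in C_\ell$ and every $t\in\mathcal T(q)$, we have $q\in\Delta^\circ$, $q_t\in A$, and $G(\cdot,t)$ is differentiable at $q$. Then $W$ is differentiable at every point of $A$ and at every such $q$.*

*In particular, if $c$ is steep and $u\in C^1(\Delta)$, then all contact sets of tangents lie in $\Delta^\circ$ and $W\in C^1(\Delta^\circ)$.*

*Proof.* Let $k(p)$ be the diameter of the set of gradients of tangents at $p$. It is bounded on $A$. For $q$ and $t$ as in the statement, every tangent $\ell$ at $q$ satisfies
$$\ell(x)\ge G(x,t)+e^{-rt}\big(W(x_t)-\kappa\big)\quad\text{for all }x\in\Delta,\text{ with equality at }x=q.\tag{4}$$
Take the one-sided derivative of (4) in a direction $\xi$ for one tangent, and in the direction $-\xi$ for another. Adding the two and using $\|\xi_t\|\le\|\xi\|$ gives $k(q)\le e^{-rt_0}k(q_t)$.

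If $q$ is in the support of an optimal experiment at $p\in A$, every tangent at $p$ is a tangent at $q$, so $k(p)\le k(q)$. Therefore $\sup_Ak\le e^{-rt_0}\sup_Ak$, and the first claim follows.

For the second claim, (4) also holds at any contact point $q$ of any tangent $\ell$. Since $x_t\in X$, it bounds $c$ below by a Lipschitz function, with equality at $q$. Steepness forces $q\in\Delta^\circ$. Apply the first claim to compact sets $A\supset X$, and recall that a differentiable concave function is $C^1$. ∎

**Lemma A.2.** *Let $0\le\eta<\kappa/4$, and let $S\subset\{\Gamma\le\eta\}$ and $I\subset\{\Gamma=\kappa\}$ be finite. There is a polynomial $\zeta$ such that, for all small $\alpha>0$, the function*
$$\tilde\Gamma:=(\Gamma-\eta)^++\alpha\zeta$$
*takes values in $[0,\kappa-\eta]$, equals $0$ exactly on $S$, and equals $\kappa-\eta$ exactly on $I$.*

*Proof.* Take a polynomial that is positive on $\{\Gamma\le\kappa/3\}$ and negative on $\{\Gamma\ge2\kappa/3\}$, and multiply it by $\prod_{q\in S\cup I}\|p-q\|^2$. ∎

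## B. Super-cycles: proof of Theorem 1

### B.1 Regular problems settle

Call $p'$ a **second threshold** if it is a threshold of a point of $C_\ell$, where $\ell$ is a tangent at a threshold of some point of $Z$. By (F1) and (F2), second thresholds form a compact set $\mathcal R$. A problem is **regular** if every point of $\mathcal R$ is full. This property depends only on $G$.

Regularity is an open property, including among auxiliary problems. Indeed, by (F2), a limit of irregular problems has a second threshold with an optimal experiment on at most $N-1$ posteriors.

In a regular problem, each $p\in\mathcal R$ is interior to a simplex whose $N$ vertices are contact points of a tangent at $p$. Finitely many such simplices cover $\mathcal R$. Let $S$ be the set of their vertices. Thresholds of points of $S$ lie in $\mathcal R$, and every point of $\mathcal R$ has an optimal experiment supported in $S$.

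Use these experiments and the earliest optimal waiting times. From any prior, $Q_1\in Z$, so $R_3\in\mathcal R$ and $Q_n\in S$ for $n\ge3$, as long as learning continues. The posteriors then form a finite Markov chain. Almost surely it reaches a point with infinite waiting time, or a closed communicating class, which is a super-cycle. This proves part 1.

### B.2 Density

Fix a steep $c$. It suffices to approximate $u\in C^1(\Delta)$. By Lemma A.1 and (F2), there is a compact set $Y$, with $X\subset Y\subset\Delta^\circ$, that contains the contact sets of all tangents at points of $X$, for all problems near $(u,c)$. Let $Y'\subset\Delta^\circ$ be a compact convex neighborhood of $Y$. Let $\eta\in(0,\kappa/4)$ be a parameter that will tend to zero.

**Step 1: targets in general position.** For a finite set $S$ containing the vertices of $\Delta$, let $H_S$ be the least concave function equal to $W$ on $S$. It is continuous and at most $W$.

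Adding a point $q\in Z$ to $S$ makes $H_S>W-\eta$ on a neighborhood of $q$. By compactness, some finite $S\subset Z$ gives this inequality on all of $Z$. It then holds on $\Delta$, because $W$ is the envelope of its restriction to $Z$. It survives small moves of the points of $S\cap\Delta^\circ$: each old point is a mixture of its replacement, with weight near one, and the vertices of $\Delta$.

Let $t(q):=\min\mathcal T(q)$ and $R(q):=q_{t(q)}$. These maps are Borel. By (F1), $R(q)\ne q$ if $\Gamma(q)<\eta$ and $q\ne\pi$. Move the points of $S\cap\Delta^\circ$ independently and uniformly within small balls contained in $\{\Gamma<\eta\}$. Almost surely,
$$\text{no point of }R(S)\cup\{\pi\}\text{ is a mixture of at most }N-1\text{ points of }S\cap\Delta^\circ.\tag{5}$$
To see this, condition on $q\in S$. Then $R(q)$ and up to $N-1$ other random points are almost surely affinely independent. So are $q$, $R(q)$ and up to $N-2$ other random points. The same reasoning applies to $\pi$. Fix such an $S$ and put $H:=H_S$.

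**Step 2: a regular auxiliary problem.** Apply Lemma A.2 to $S$ and $I:=\{R(q):q\in S,\ t(q)<\infty\}$. Take $\alpha$ so small that $\|\alpha\zeta\|_{C^1}\le\eta$. Define
$$\beta:=\frac{\kappa}{\kappa-\eta},\qquad c_1:=\beta\,\big(w+c-H+\tilde\Gamma\big).$$
Call $(\beta u,c_1)$ problem 1. Direct substitution shows that, in this problem,
$$E_{\beta H}(p,t)=\beta\tilde\Gamma(p)+\beta\,\Omega(p,t)+e^{-rt}\big(\kappa-\beta\tilde\Gamma(p_t)\big),$$
where $\Omega$ belongs to the original problem. All three terms are nonnegative. They vanish at $(q,t(q))$ for $q\in S$, and their sum vanishes only if $p\in S$ and $p_t\in I\cup\{\pi\}$.

By Lemma 2, $W_1=\beta H$, $Z_1=S$, and all thresholds of problem 1 lie in $I\cup\{\pi\}$. Next,
$$c_1-c=(\beta-1)c+\beta\big[(W-H)-\min(\Gamma,\eta)+\alpha\zeta\big].\tag{6}$$
This tends to zero uniformly with $\eta$. For small $\eta$, optimal experiments at thresholds of problem 1 are therefore supported in $S\cap Y$. By (5), all its thresholds are full.

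**Step 3: the perturbation has small slope on $Y'$.** I claim that the Lipschitz constant of (6) on $Y'$ tends to zero. Only two terms require an argument.

When concave functions converge to a $C^1$ concave function on an open set, their supergradients converge uniformly on compact subsets (Rockafellar, 1970, Theorem 24.5). This handles $W-H$.

For $\min(\Gamma,\eta)$, note that $\nabla_pE_W$ is continuous on $\Delta^\circ\times[0,\infty]$. It vanishes wherever $E_W$ does, since $E_W\ge0$. By (3), $\Gamma$ is Lipschitz on $Y'$, and at points of differentiability $\nabla\Gamma(p)=\nabla_pE_W(p,t)$ for $t\in\mathcal T(p)$. By compactness, these gradients tend to zero uniformly on $Y'\cap\{\Gamma\le\eta\}$.

**Step 4: localization.** Fix a Lipschitz function $\chi$ equal to one on $Y$ and zero outside $Y'$. Put $\phi:=\chi\cdot(c_1-c)$. Its supremum norm and Lipschitz constant tend to zero. I show that problem 2, defined as $(\beta u,c+\phi)$, is regular for small $\eta$.

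Problems 1 and 2 have the same $G$ on $Y\times[t_0,\infty]$. Let $\delta:=\max_X|W_1-W_2|$ and $\{i,j\}=\{1,2\}$. Suppose $q$ is in the support of an experiment that is optimal for problem $i$ at a point of $X$. Then $q\in Y\cap Z_i$. Using its waiting time in problem $j$ gives $w_i(q)-w_j(q)\le e^{-rt_0}\delta$. Averaging gives $\delta\le e^{-rt_0}\delta$, so $W_1=W_2$ on $X$.

The two problems thus have the same tangents at interior points of $X$. Let $\ell$ be one, let $q$ be a contact point for problem 2, and let $t\in\mathcal T_2(q)$. Then
$$\ell(q)=G_1(q,t)+e^{-rt}\big(W_1(q_t)-\kappa\big)\le w_1(q)\le\ell(q).$$
So $q$ is a contact point for problem 1, and $t\in\mathcal T_1(q)$. Every second threshold of problem 2 is therefore a threshold of problem 1, and its optimal experiments are optimal for problem 1. Hence it is full.

**Step 5: restoring the cost.** Let $\phi^s(p):=\frac1s\int_0^s\phi(p_t)\,dt$. Then $\phi^s\to\phi$ uniformly as $s\downarrow0$. The function $\mathcal L\phi^s(p)=(\phi(p_s)-\phi(p))/s$ is continuous and bounded by $\operatorname{Lip}(\phi)\max_p\|p\Lambda\|$.

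By openness, $(\beta u,c+\phi^s)$ is regular for small $s$. By (1), so is $(\beta u-r\phi^s+\mathcal L\phi^s,\,c)$. Its payoff tends to $u$ as $\eta\to0$, which proves part 2.

### B.3 Convex payoffs

Let $c$ be a Shannon cost. We may take $u$ convex and $C^1$.

If $f+c$ is convex, so is $\operatorname{Cav}f+c$. Indeed, it is the supremum over finite signal structures of the expectation of $f+c$ at the posterior, minus a multiple of mutual information. For a fixed signal structure, the former is convex in the prior and mutual information is concave. So $\Phi$ preserves convexity of $f+c$. Iterating from $f=-c$ shows that $w+c$ and $W+c$ are convex.

The cost in Step 2 can be written as
$$c_1=\beta\big[\max(w+c,\;W+c-\eta)-H+\alpha\zeta\big],$$
which is convex apart from its last term. Choose a positive multiple $\psi$ of $\|p-\pi\|^2$ such that $\psi+\zeta$ is convex. By (2), $r\psi-\mathcal L\psi$ is convex. The pair
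$$\big(\beta u+\alpha\beta(r\psi-\mathcal L\psi),\;\,c_1+\alpha\beta\psi\big)$$
consists of convex functions and is regular by (1). Taking $\eta$ small, and then $\alpha$ small, proves part 3. ∎

## C. Renewal chains: proofs of Theorem 2 and Proposition 1

### C.1 Parts 1 and 2

Let $\ell$ be a tangent at $\pi$. Let $\nu$ be an optimal experiment at $\pi$ with affinely independent support $S\subset C_\ell$. After a posterior $q\in C_\ell$, wait for $t=\min\mathcal T(q)$ and, if $t$ is finite, use the experiment
$$e^{-\lambda t}\delta_q+(1-e^{-\lambda t})\,\nu .\tag{7}$$
It has mean $q_t$ and is supported in $C_\ell$, so it is optimal.

Since $t>t_0$, this rule almost surely stops or reaches $S$. On $S$ it is a simple cycle if all waiting times are finite, and it stops almost surely otherwise. From the prior $\pi$, it is optimal either never to learn or to use $\nu$ at once. This proves part 1.

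The function $D=\ell-W$ is convex and nonnegative, and $D(\pi)=0$. Hence
$$D(p_t)\le e^{-\lambda t}D(p).\tag{8}$$
Optimal experiments preserve the expectations of $\ell$ and $W$. Thus $e^{\lambda\tau_n}D(Q_n)\mathbf 1\{\tau_n<\infty\}$ is a nonnegative supermartingale. By (8), its supremum bounds $\sup_te^{\lambda t}D(P_t)$. The maximal inequality gives part 2. In particular, if learning never stops, then almost surely all limit points of $(Q_n)$ lie in $C_\ell$.

### C.2 Part 3

Suppose $\pi$ is full, which is an open condition by (F2). Then $\pi$ is interior to $K:=\operatorname{conv}C_\ell$. So $\{q_t:q\in K,\ t_0\le t\le\infty\}$ is a compact subset of $\operatorname{int}K$. By part 2, either learning stops or some threshold lies in $K$. In the second case the next posterior lies in $C_\ell$, and rule (7) applies.

It remains to make $\pi$ full by a small perturbation. Take $u\in C^1(\Delta)$, and take it convex if the original payoff is convex.

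**Step 1: a convex body of side bets.** Put $a(t):=\int_0^te^{-rs}ds$ and $b(t):=\int_0^te^{-(r+\lambda)s}ds$. For $y\in V$, let
$$\rho(y):=\max_{q\in\Delta,\ t\in(0,\infty]}\frac{G(q,t)-\kappa e^{-rt}+b(t)\langle y,q-\pi\rangle}{a(t)} .$$
The maximum is attained because the ratio tends to $-\infty$ uniformly as $t\downarrow0$. The function $\rho$ is convex, and it is coercive because $\pi\in\Delta^\circ$.

By steepness, a maximizer has $q\in\Delta^\circ$, so $\nabla_qG(q,t)+b(t)y=0$. No pair $(q,t)$ is therefore a maximizer for two values of $y$. It follows that $\rho$ is strictly convex: if it were affine on a segment, a maximizer at the midpoint would be a maximizer at both ends.

Let $y^*$ minimize $\rho$, and take $\bar\rho>\rho(y^*)$. The set $\Sigma:=\{\rho\le\bar\rho\}$ is a strictly convex body. It shrinks to $y^*$ as $\bar\rho\downarrow\rho(y^*)$.

**Step 2: normals in general position.** Let $\mathcal N$ be the set of outer unit normals of $\Sigma$ at boundary points where the normal is unique. A convex body is the intersection of its supporting half-spaces at such points (Rockafellar, 1970, Theorem 18.8). Since $\Sigma$ is bounded, $0$ is interior to the convex hull of $\mathcal N$, and hence of a finite subset of $\mathcal N$.

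For every $\xi\ne0$, the relatively open set $\{n\in\mathcal N:\langle n,\xi\rangle\ne0\}$ is dense in $\mathcal N$. To prove this, let $n$ be the unique normal at $y$, with $\langle n,\xi\rangle=0$. Strict convexity gives $y+s\xi\notin\Sigma$ for $s>0$. So some $n'\in\mathcal N$, normal at $y'$, satisfies
$$-s\langle\xi,n'\rangle<\langle y-y',n'\rangle\le0.$$
Thus $\langle\xi,n'\rangle>0$. Any limit of $n'$ as $s\downarrow0$ is a unit normal at $y$, so it equals $n$.

We can therefore perturb the finite subset one vector at a time, avoiding finitely many hyperplanes at each step. This gives boundary points $y^1,\dots,y^J$ with unique normals $n^1,\dots,n^J$. Their convex hull contains $0$, and any $N-1$ of these normals are linearly independent.

**Step 3: the perturbed problem.** Define
$$u'(p):=u(p)+\max_j\langle y^j-y^*,p-\pi\rangle,\qquad \ell(p):=\frac{\bar\rho}{r}-\frac{\langle y^*,p-\pi\rangle}{r+\lambda}.$$
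The payoff $u'$ is close to $u$, and it is convex if $u$ is. The maximizing bet is constant along each drift path. Hence, in the problem $(u',c)$,
$$E_\ell(q,t)=a(t)\bar\rho-\max_j\big\{G(q,t)-\kappa e^{-rt}+b(t)\langle y^j,q-\pi\rangle\big\}\ge0,$$
where $G$ belongs to the original problem.

Equality holds exactly when $(q,t)$ is a maximizer for some $\rho(y^j)$. In that case $\frac{b(t)}{a(t)}(q-\pi)$ is a subgradient of $\rho$ at $y^j$. It is nonzero because $y^j\ne y^*$, so $q-\pi$ is a positive multiple of $n^j$.

Choose one such $q^j$ for each $j$. Their convex hull contains $\pi$, and so it contains their drift paths. By Lemma 2, $\ell$ is a tangent at $\pi$ for $(u',c)$, and its contact set lies on the open rays $\pi+\mathbb R_{>0}\,n^j$. Linear independence prevents $\pi$ from being a mixture of $N-1$ such points. Thus $\pi$ is full.

### C.3 Part 4

For $u\in C^k(\Delta)$, Lemma A.1 gives a unique tangent $\ell$ at $\pi$. Let
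$$\mathcal E(u):=\{(q,t):q\in C_\ell,\ t\in\mathcal T(q)\},$$
and let $m(u)\le N$ be the smallest support size of an optimal experiment at $\pi$. By (F2), $\mathcal E$ is upper hemicontinuous and $m$ is lower semicontinuous. So $m$ is locally constant on an open dense set $\mathcal U$. Consider the payoffs $u\in\mathcal U$ such that
$$|\mathcal E(u)|\le m(u)\qquad\text{and}\qquad W(\pi)-\kappa\ne G(\pi,\infty).\tag{9}$$
They form a $G_\delta$ set, because the first condition says that $m(u)$ open balls of radius $1/j$ cover $\mathcal E(u)$, for every $j$.

**Density.** Let $u\in\mathcal U$, and let $S$ support an optimal experiment at $\pi$ with $|S|=m(u)$. Then $S$ is affinely independent and $\pi$ has positive barycentric coordinates. Distinct points of $S$ therefore lie on distinct rays from $\pi$.

Put $t_q:=\max\mathcal T(q)$ for $q\in S$, and $I:=\{q_{t_q}:t_q<\infty\}$. Apply Lemma A.2 with $\eta=0$, and set $u':=u-\alpha(r\zeta-\mathcal L\zeta)$. By (3), in the perturbed problem
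$$E_\ell(q,t)=\big[D(q)-e^{-rt}D(q_t)\big]+\tilde\Gamma(q)+\Omega(q,t)+e^{-rt}\big(\kappa-\tilde\Gamma(q_t)\big),$$
where $D$ and $\Omega$ belong to the original problem.

By (8), all four terms are nonnegative. Their sum vanishes exactly at the pairs $(q,t_q)$ with $q\in S$. By Lemma 2, $\ell$ remains the tangent at $\pi$, and $|\mathcal E(u')|\le m(u)=m(u')$ for small $\alpha$.

If the second condition in (9) held for $u$, it persists. If it failed, then $\Gamma(\pi)=\kappa$ and $\pi\notin I$, so $\zeta(\pi)\ne0$. The perturbation then changes $G(\pi,\infty)$ but not $W(\pi)$.

**Convergence.** Under (9), $C_\ell$ is an affinely independent set $S$, the barycentric coordinates of $\pi$ are positive, and each $q\in S$ has a single waiting time $t_q$. The unique optimal experiment $F_q$ at $q_{t_q}$ has support $S$.

Suppose learning never stops. By part 2 and (F2), posteriors approach $S$, while waiting times and experiments approach the corresponding $t_q$ and $F_q$. If all $t_q$ are finite, this is convergence to a simple cycle.

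If some $t_q$ is infinite, (F3) and (9) give $\Gamma(\pi)<\kappa$. By the conditional Borel–Cantelli lemma, $q$ is almost surely a limit point of $(Q_n)$. Then $\pi$ is a limit of beliefs $R_n$ with $\Gamma(R_n)=\kappa$, a contradiction. So in this case learning stops almost surely. ∎

### C.4 Proof of Proposition 1

The selected experiments never jump over a point of $Z$.

If $\pi\in Z$, then $e^{\lambda\tau_n}|Q_n-\pi|\mathbf 1\{\tau_n<\infty\}$ is a nonnegative supermartingale. Infinitely many updates would force $R_n\to\pi$, although $\Gamma(R_n)=\kappa$ and $\Gamma(\pi)=0$. So learning stops.

If $\pi\notin Z$, the interval $[q^0,q^1]$ is invariant, and every update inside it has support $\{q^0,q^1\}$. This gives the dichotomy after $T$.

From $p<q^0$, the belief stays below $q^0$ before $T$ and equals $q^0$ at $T$. The process $e^{\lambda s}(\pi-P_s)$ is constant between updates, and its jumps have conditional mean zero. The number of updates before any fixed time $t$ is bounded, so
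$$\mathbb E\big[e^{\lambda(T\wedge t)}(\pi-P_{T\wedge t})\big]=\pi-p.$$
Since $\pi-P_{T\wedge t}\ge\pi-q^0>0$, monotone convergence shows that $e^{\lambda T}$ is integrable. Dominated convergence then gives the identity. ∎

## D. Learning that never settles: proof of Theorem 3

In this appendix a belief $p$ is identified with $x=p-\pi\in V$.

### D.1 Construction

**Geometry.** The chain is a renewal chain exactly when every nonzero vector of $V$ is an eigenvector of $\Lambda$. Fix a unit vector $e\in V$, chosen not to be an eigenvector when this is possible. Let $h(x):=\langle x,e\rangle$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. This subspace is nonzero because $N\ge3$.

Choose $a>0$ such that the ball of radius $3a$ lies in $\Delta^\circ$. For $0<b<a/2$, define
$$\mathcal D:=\{\pm ae+z:\ z\in e^\perp,\ \|z\|\le b\},\qquad B:=\{\|x\|\le b/2\}.$$
By (2), $|h|$ has a negative derivative along the drift near $\pm ae$. Take $b$ so small that this holds on $\mathcal D$ and that no drift path meets $\mathcal D$ twice. The latter is possible because norms decay exponentially and lie in $[a,\sqrt{a^2+b^2}]$ on $\mathcal D$. A return would therefore take a time that vanishes with $b$, during which $|h|$ strictly decreases.

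Next choose a time $\tau$ such that:

- $\|x_\tau\|\le\frac{b}{8a}\|x\|$ for all $x\in V$;
- the map $Lz:=\Pi(z_\tau)$ is invertible on $e^\perp$;
- the vector $d:=a\,\Pi(e_\tau)$ is nonzero, unless the chain is a renewal chain.

The first condition holds for large $\tau$. By analyticity, the others fail only on a discrete set. The image $\mathcal D_\tau$ lies in the interior of $B$. The compact **tube** $\{x_t:x\in\mathcal D,\ 0\le t\le\tau\}$ does not contain $0$.

**Candidate value.** Let $\mathcal D'$ be the part of $\mathcal D$ with $\|z\|\le b/2$, and let $\mu$ be a large constant, fixed in Section D.3. Using a partition of unity, choose a smooth $\bar\Gamma:\Delta\to[0,\kappa]$ that equals $0$ exactly on $\mathcal D$, equals $\kappa$ exactly on $\mathcal D_\tau$, and satisfies
$$\bar\Gamma(x)=\kappa-\bar\Gamma(x_\tau)=\mu\,(|h(x)|-a)^2\qquad\text{for }x\text{ near }\mathcal D'.$$
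Choose a smooth $g\ge0$ that vanishes near the tube and has $g(0)>r\kappa$. Put
$$H(x):=-\|\Pi x\|^2,\qquad \bar w:=H-\bar\Gamma,\qquad u^*:=(r-\mathcal L)(\bar w+c)-g .$$

**Convex payoffs.** For the Shannon cost with scale $M$, the function
$$(r-\mathcal L)c(p)=rc(p)+M\sum_{i\ne j}\Lambda_{ij}\,p_i\log(p_i/p_j)$$
is strongly convex on $\Delta^\circ$, with modulus proportional to $M$. So $u^*-\|x\|^2$ is convex for large $M$. Let $u$ be $\|x\|^2$ plus the supremum of the tangent planes of $u^*-\|x\|^2$ at points of the ball of radius $3a$. Then $u$ is finite and strongly convex on $V$. Also $u\le u^*$, with equality on that ball.

The arguments below apply to all perturbations of $u$ that are uniformly small on $\Delta$ and $C^2$-small near the tube. We may therefore mollify $u$ at the end to make it smooth.

**Solution.** Integrating along the drift gives
$$E_H(x,t)\ge\bar\Gamma(x)+\int_0^te^{-rs}g(x_s)\,ds+e^{-rt}\big(\kappa-\bar\Gamma(x_t)\big),\tag{10}$$
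with equality when $\|x\|\le3a$. The right side is nonnegative and vanishes exactly on $\mathcal D\times\{\tau\}$.

Each $x\in\operatorname{conv}\mathcal D$ is a mixture of the two points $\pm ae+\Pi x$, at which $H$ equals $H(x)$. By Lemma 2, $w=H$ on $\mathcal D$ and $W=H$ on $\operatorname{conv}\mathcal D$, which is a neighborhood of $B$.

Define the **label** of an affine function $\ell$ by $z(\ell):=-\frac12\Pi\nabla\ell$. The unique tangent at $x\in B$ has label $z=\Pi x$ and contact set $\{\pm ae+z\}$. Both contact points have the single waiting time $\tau$. Their thresholds lie in $\operatorname{int}B$, and the tangents there have labels $Lz\pm d$. Finally, $G(\pi,\infty)=\bar w(\pi)-g(\pi)/r<W(\pi)-\kappa$.

### D.2 Uniformly small perturbations

The last inequality persists in nearby problems. By (F3) and (F2), their optimal waiting times are finite and uniformly bounded. So learning never stops.

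In a nearby problem, let $\mathcal A$ be the compact set of tangents at points of $B$. Call $(\ell,q,t,\ell')$ a **link** if $\ell\in\mathcal A$, $q\in C_\ell$, $t\in\mathcal T(q)$, and $\ell'$ is a tangent at $q_t$. Its sign is the sign of $h(q)$.

Fix a small $\delta>0$. By (F2), in all sufficiently close problems every link is within $\delta$ of a link of the unperturbed problem. Thus $q_t\in B$, and
$$q=\pm ae+z(\ell)+O(\delta),\qquad z(\ell')=Lz(\ell)\pm d+O(\delta).\tag{11}$$

From a prior in $B$, all beliefs $R_n$ therefore lie in $B$. Since $|h|\le a/4$ on $B$, each update has each sign with conditional probability at least $1/4$. By the conditional Borel–Cantelli lemma, every finite pattern of signs occurs infinitely often.

By (11), every point of the set $\{\sum_{j\ge0}\pm L^jd\}$ is then within $O(\delta)$ of a limit point of $(\Pi Q_n)$. If $d\ne0$, this set is infinite, because the vectors $L^jd$ are distinct. Taking $\delta$ small proves part 3.

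### D.3 Smooth perturbations

Now let the perturbation also be $C^2$-small near the tube. By Lemma A.1 with $A=B$, the function $W$ is differentiable on $B$ and at all contact points of members of $\mathcal A$. In particular, distinct members of $\mathcal A$ have disjoint contact sets.

For a link $(\ell,q,t,\ell')$, define
$$\Psi(x,s):=G(x,s)+e^{-rs}\big(\ell'(x_s)-\kappa\big)-\ell(x).$$
With $W$ in place of $\ell'$, this expression attains its maximum, zero, at $(q,t)$. Hence $\Psi(q,t)=0$ and $\nabla\Psi(q,t)=0$.

For a link of the unperturbed problem,
$$-\Psi(x,s)=E_H(x,s)+\|\Pi x-z(\ell)\|^2-e^{-rs}\|\Pi x_s-z(\ell')\|^2 .$$
By (10), the second-order term of $-\Psi(q+\xi,\tau+s)$ is
$$\mathcal Q(\xi,s)=\mu\Big[h(\xi)^2+e^{-r\tau}\big(h(\xi)+\omega s\big)^2\Big]+\|\Pi\xi\|^2-e^{-r\tau}\|J(\xi,s)\|^2,$$
where $\omega:=h(q\Lambda)\ne0$ and $J(\xi,s):=\Pi\big((\xi+s\,q\Lambda)_\tau\big)$.

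The bracket is positive definite in $(h(\xi),s)$. Since $\|L\|<1/2$, we have $\|J\|^2\le\frac12\|\Pi\xi\|^2+C\,(h(\xi)^2+s^2)$, with $C$ independent of $\mu$. Fix $\mu$ so large that $\mathcal Q$ is positive definite for all $q\in\mathcal D'$.

The following claims hold for all sufficiently small perturbations.

**Claim 1.** *Each $\ell\in\mathcal A$ begins exactly one link of each sign.*

Links of both signs exist by Section D.2. If uniqueness fails, there is a sequence of vanishing perturbations with two links of the same sign, the same $\ell$, and $(q,t)\ne(\tilde q,\tilde t)$. Along a subsequence, both converge to one unperturbed link.

The functions $\Psi$ of the first links converge in $C^2$ near the limit. They are therefore eventually strictly concave on a fixed ball around it, which gives $\Psi(\tilde q,\tilde t)<0$. But $\ell'\ge W$ and the definition of the second link give $\Psi(\tilde q,\tilde t)\ge0$. This proves the claim.

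Claim 1 defines two maps $\sigma^\pm:\mathcal A\to\mathcal A$, sending $\ell$ to $\ell'$. Their graphs are closed, so they are continuous.

**Claim 2.** *The maps $\sigma^\pm$ are injective.*

Otherwise, along vanishing perturbations, there are links $(\ell,q,t,\ell')$ and $(\tilde\ell,\tilde q,\tilde t,\ell')$ of the same sign with $\ell\ne\tilde\ell$, and hence $q\ne\tilde q$. Since $L$ is invertible, both converge along a subsequence to the same unperturbed link. Let $\varepsilon$ be the length of $(\tilde q-q,\tilde t-t)$. Along a further subsequence, this vector divided by $\varepsilon$ converges to some $(\xi,s)\ne0$.

Both thresholds lie in $\operatorname{conv}C_{\ell'}$. By Claim 1 this set is a segment, and its direction converges to $e$. Therefore
$$J(\xi,s)=0.\tag{12}$$

Let $\Psi$ belong to the first link. The first-order conditions of the two links give
$$\big(\nabla(\tilde\ell-\ell),\,0\big)=\nabla\Psi(\tilde q,\tilde t)-\nabla\Psi(q,t)=-\varepsilon\,\nabla\mathcal Q(\xi,s)+o(\varepsilon).$$
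So $\partial_s\mathcal Q(\xi,s)=0$, and $\tilde\ell-\ell$ has gradient $O(\varepsilon)$.

The affine function $\tilde\ell-\ell$ is nonnegative on $C_\ell$ and nonpositive on $C_{\tilde\ell}$. Both sets converge to the same pair $\{\pm ae+z\}$. The function is therefore $o(\varepsilon)$ at both points of this pair, and its slope along $e$ is $o(\varepsilon)$. Hence the derivative of $\mathcal Q$ along $e$ also vanishes at $(\xi,s)$.

By (12), the two conditions on $\mathcal Q$ read
$$\omega\big(h(\xi)+\omega s\big)=0,\qquad h(\xi)+e^{-r\tau}\big(h(\xi)+\omega s\big)=0.$$
They give $h(\xi)=s=0$. Then (12) becomes $L\xi=0$, so $\xi=0$. This contradiction proves the claim.

**Conclusion.** Let $\ell^n$ be the tangent at $R_n$, and let $\mathcal A_0$ be the set of limit points of $(\ell^n)$. Consider the balls in a countable base of $\mathcal A$. Almost surely, if one of them is visited infinitely often, each sign follows infinitely many of those visits. By continuity, $\mathcal A_0$ is invariant under both $\sigma^+$ and $\sigma^-$.

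Suppose $\mathcal A_0$ is finite. By Claim 2, both maps permute it, so each of its elements is periodic under each map. By (11), its label is then within $O(\delta)$ of both $(\mathrm{Id}-L)^{-1}d$ and $-(\mathrm{Id}-L)^{-1}d$.

If the chain is not a renewal chain, then $d\ne0$ and this is impossible for small $\delta$. So $\mathcal A_0$ is infinite. Each of its elements has a contact point that is a limit point of $(Q_n)$, and contact sets are disjoint. This proves parts 1 and 2 for all priors in $\operatorname{int}B$.

For a renewal chain, take priors $x\in\operatorname{int}B$ with $\|\Pi x\|>b/4$. If only finitely many posteriors occur, then only finitely many tangents occur, and $(\ell^n)$ eventually enters the finite set $\mathcal A_0$. Injective maps that permute $\mathcal A_0$ cannot enter it from outside. So $\ell^1\in\mathcal A_0$, and $z(\ell^1)=O(\delta)$ because $d=0$. However, $z(\ell^1)=e^{-\lambda s_1}\Pi x+O(\delta)$, with $s_1$ uniformly bounded. For small $\delta$ this is a contradiction, which proves part 1.

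### D.4 Two actions

If the chain is reversible, $\Lambda$ is self-adjoint on $V$. Expanding $e$ in eigenvectors gives a constant $k_0>0$ such that $\langle e,e_t\rangle\ge k_0\|e_t\|$ for all $t\ge0$. Take $b<k_0a$. For $x=\pm ae+z\in\mathcal D$,
$$h(x_t)=\pm a\langle e,e_t\rangle+\langle z,e_t\rangle\ne0,$$
so $|h|$ is bounded away from zero on the tube.

For small $\epsilon>0$, a smoothed maximum of $|h|$ and $\epsilon(1+\|x\|^2)$ gives a smooth convex function $U\ge|h|$. It equals $|h|$ near the tube and $\epsilon(1+\|x\|^2)$ near $0$. Keep $\bar w$ as before, and define
$$u:=M|h|,\qquad g:=M(U-|h|),\qquad c(x):=M\int_0^\infty e^{-rt}U(x_t)\,dt-\bar w(x).$$

All drift paths are near $0$ after a common finite time, so the integral is strongly convex in $x$. For large $M$, the cost $c$ is smooth and convex, and $g(0)>r\kappa$. Also $u=(r-\mathcal L)(\bar w+c)-g$, so (10) holds with equality and the preceding proof applies.

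The payoff $u$ comes from two actions with expected payoffs $\pm Mh$. A small change in their payoff matrix is uniformly small on $\Delta$ and $C^2$-small near the tube, as required. ∎
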